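\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\pf}{\medskip\noindent{\bf Proof.}\ \ }
\newcommand{\done}{\hfill$\triangleleft$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Critical points, residues, and Stieltjes polynomials]
{Critical points of the $sl_2$ master function,\\ residues, and Stieltjes polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scherbak and Varchenko counted the critical points of the $sl_2$ master function, and the second order Fuchsian equations with trivial monodromy, in terms of tensor product multiplicities. We give a short proof of their theorems. B\'ezout's theorem counts all solutions of Heine's problem, and inclusion--exclusion removes the polynomials that vanish at a singular point. All the genericity statements follow from Sard's theorem and one identity for the residues of a rational function. No degeneration, Schubert calculus, or Gaudin Hamiltonians are needed.
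\end{abstract}

\maketitle

\section{Introduction}

\subsection{The master function and $sl_2$ multiplicities}

Fix integers $m=(m_1,\dots,m_n)$ and distinct complex numbers $z=(z_1,\dots,z_n)$. Put
$$
l(m)=m_1+\dots+m_n\,,\qquad W(x)=\prod_{j=1}^n(x-z_j)^{m_j}\,.
$$
The {\it master function}
$$
\Phi_{k,n}(t;z,m)=\prod_{i=1}^k W(t_i)^{-1}\prod_{1\leq i<j\leq k}(t_i-t_j)^2
$$
is considered on the set $\mathcal C_{k,n}(z)$ of points $t\in\C^k$ whose coordinates differ from each other and from $z_1,\dots,z_n$. It is symmetric in $t$. We record the $S^k$-orbit of $t$ by the polynomial
$$
y(x)=\prod_{i=1}^k(x-t_i)=x^k-\lambda_1x^{k-1}+\dots+(-1)^k\lambda_k\,,
$$
and write $\C^k_\lambda$ for the affine space of monic polynomials of degree $k$.

Suppose that all $m_j\geq0$ and $0\leq 2k\leq l(m)$. Let $L_a$ denote the irreducible $sl_2$ module of dimension $a+1$, and $w(m,k)$ the multiplicity of $L_{l(m)-2k}$ in $L_{m_1}\otimes\dots\otimes L_{m_n}$. This is the dimension of the subspace of weight $l(m)-2k$ minus the dimension of the subspace of weight $l(m)-2k+2$. Writing $[q^k]$ for the coefficient of $q^k$, we get
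\begin{equation}\label{w}
w(m,k)=[q^k]\ (1-q)\prod_{j=1}^n\frac{1-q^{m_j+1}}{1-q}\,.
\end{equation}

A property holds for {\it generic} $z$ if it holds off a proper algebraic subset of $\C^n$, which may depend on the integer data. Our purpose is to give a simple proof of the main theorem of \cite{SV}.

\begin{thm}\label{main}
Let $m\in\Z^n_{\geq0}$, $k\in\Z_{>0}$, and $k^*=l(m)+1-k$. Write $\Phi=\Phi_{k,n}(t;z,m)$.
\begin{itemize}
\item[(i)] If $k<k^*$ and $z$ is generic, then $\Phi$ has exactly $w(m,k)$ orbits of critical points, and every critical point is nondegenerate.
\item[(ii)] If $k^*=k$, then the critical set of $\Phi$ is empty for every $z$.
\item[(iii)] If $0\leq k^*<k$, then no critical point of $\Phi$ is isolated. For generic $z$, the critical orbits fill $w(m,k^*)$ disjoint straight lines in $\C^k_\lambda$.
\item[(iv)] If $k^*<0$, then the critical set of $\Phi$ is empty for every $z$.
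\end{itemize}
\end{thm}

\noindent{\bf Remark.} Here, as in \cite{SV}, a line is understood without its points lying outside the domain of $\Phi$. We shall see that each line has at most $n$ such points.

\subsection{Fuchsian equations with trivial monodromy}

Consider the equation
\begin{equation}\label{E}
Fu''+Gu'+Hu=0\,,\qquad F(x)=\prod_{j=1}^n(x-z_j)\,,\quad G=-F\,\frac{W'}{W}\,,
\end{equation}
in which $H$ is a polynomial of degree at most $n-2$. The same argument gives the second main result of \cite{SV} and its corollary.

\begin{thm}\label{fuchs}
Let $m,k,k^*$ be as in Theorem \ref{main}. Consider the polynomials $H$ for which every solution of (\ref{E}) is a polynomial and the largest degree of a solution is $k$. If $0\leq k^*<k$, then for generic $z$ their number is $w(m,k^*)$. Otherwise there are none, for any $z$.
\end{thm}

\begin{corollary}\label{cor}
Fix integers $\rho_{1,j}<\rho_{2,j}$, $j=1,\dots,n,\infty$, with total sum $n-1$, and set $m_j=\rho_{2,j}-\rho_{1,j}-1$. Consider second order Fuchsian equations with these exponents at $z_1,\dots,z_n,\infty$, no other singular points, and trivial monodromy. For generic $z$, their number is the multiplicity of $L_{m_\infty}$ in $L_{m_1}\otimes\dots\otimes L_{m_n}$.
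\end{corollary}

\subsection{Stieltjes polynomials}

A monic polynomial $y$ is a {\it Stieltjes polynomial} for $m$ if it satisfies (\ref{E}) with some $H$. Note that $y$ determines $H$. Heine's problem asks for all such $y$ of a given degree. We deduce Theorems \ref{main} and \ref{fuchs} from the following count, in which the $m_j$ may have either sign.

\begin{thm}\label{heine}
Let $m\in\Z^n$ and $0\leq2k\leq l(m)$. For generic $z$, the number of Stieltjes polynomials of degree $k$ is
$$
[q^k]\,(1-q)^{1-n}=\binom{k+n-2}{k}\,.
$$
\end{thm}

Critical orbits correspond to the Stieltjes polynomials with no root among $z_1,\dots,z_n$. Sifting out the others produces the factors $1-q^{m_j+1}$ in (\ref{w}).

\medskip\noindent{\bf Example.} For $m=(1,1,1,1)$, $k=2$, and generic $z$, there are six Stieltjes polynomials. Four of them are the squares $(x-z_j)^2$. The other two give the critical orbits, in agreement with $w(m,2)=2$.

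\medskip
Theorem \ref{heine} is proved in Sec.~\ref{Pheine}. We quote only two results, both from textbooks.

\medskip\noindent{\bf B\'ezout's theorem} (\cite{Shaf}, Ch.~4, Sec.~2.1).
{\it If $a+b$ bilinear equations on $\PP^a\times\PP^b$ have an invertible Jacobian matrix, in an affine chart, at each of their common solutions, then they have exactly $\binom{a+b}{a}$ common solutions.}

\medskip\noindent{\bf Sard's theorem} (\cite{Ha}, Ch.~III, Corollary 10.7, applied to each component).
{\it Let $\pi:X\to\C^n$ be a regular map of a nonsingular complex variety. For generic $z$, the differential of $\pi$ is onto at every point of $\pi^{-1}(z)$. The fiber may be empty.}

\subsection{Earlier proofs and related results}

In \cite{SV}, the number of orbits is bounded below by the asymptotic construction of \cite{RV} and bounded above by a double induction involving blow-ups. Part (iii) takes a further degeneration, to the hypergeometric equation. Scherbak \cite{Sc} obtained the upper bound from Schubert calculus and kept the lower bound of \cite{RV}. The transversality of the relevant Schubert varieties can also be proved by degeneration, see \cite{EH, O1}. Eremenko and Gabrielov \cite{EG} combine the Schubert bound with a construction of real rational functions from their nets. Mukhin, Tarasov, and Varchenko \cite{MTV} identify the algebras of functions on the solution schemes with algebras of Gaudin Hamiltonians. The last two approaches also give information about non-generic $z$, which we do not pursue.

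Several of our ingredients are known. The link between critical points and (\ref{E}) is classical. So is the number in Theorem \ref{heine}, for generic $F$ and $G$ (Heine) and for real $z$ and negative $m$ (Stieltjes), see \cite{Sz}, Sec.~6.8. Counted with multiplicities, it appears in \cite{Sha} and \cite{MTV}. The reflection $m_j\mapsto-m_j-2$, the alternating sum for $w(m,k)$, and the passage to a second polynomial solution are used in \cite{SV}. Lemma \ref{indep} is a genus zero case of the fact that the residue map on a stratum of differentials is a submersion, see \cite{Sa}. Osserman (\cite{O2}, Sec.~3) proves a statement of the same kind as the last assertion of Lemma \ref{pencil} by counting dimensions of spaces of branched covers.

The step that shortens the proof is in Sec.~\ref{Pheine}. There an infinitesimal deformation of a Stieltjes polynomial is turned into a linear relation between differentials of residues. This shows that all solutions of Heine's problem are simple, including those that vanish at singular points, so no separate upper and lower bounds are needed.

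\section{Residues of rational functions}

\subsection{An identity for principal parts}

Fix integers $a_1,\dots,a_N$. For distinct $p_1,\dots,p_N\in\C$, put
$$
\omega(x)=\prod_{\beta=1}^N(x-p_\beta)^{a_\beta}\,.
$$
For a pole $p_\alpha$ of $\omega$, let $\omega_\alpha$ be the principal part and $R_\alpha$ the residue of $\omega$ at $p_\alpha$. The residue is a rational function of $p_1,\dots,p_N$, regular where these points are distinct. Given a constant $c_\alpha$ for each pole, set
$$
\phi=\sum_\alpha c_\alpha\omega_\alpha\,,\qquad R=\sum_\alpha c_\alpha R_\alpha\,.
$$
A prime will always mean the derivative of a function of $x$.

\begin{lemma}\label{id}
We have
$$
\phi'-\frac{\omega'}{\omega}\,\phi\ =\ -\sum_{\beta=1}^N\frac{\partial R/\partial p_\beta}{x-p_\beta}\,.
$$
\end{lemma}

\pf
By linearity we may take $\phi=\omega_\alpha$ and $R=R_\alpha$. The principal parts of $\omega$ and $\omega'$ at $p_\alpha$ are
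$$
\omega_\alpha(x)=\Res_{\xi=p_\alpha}\frac{\omega(\xi)}{x-\xi}\,,\qquad
\omega_\alpha'(x)=\Res_{\xi=p_\alpha}\frac{\omega'(\xi)}{x-\xi}\,.
$$
So the left side of the identity equals
$$
\Res_{\xi=p_\alpha}\ \frac{\omega(\xi)}{x-\xi}\sum_\beta\Big(\frac{a_\beta}{\xi-p_\beta}-\frac{a_\beta}{x-p_\beta}\Big)
=\sum_\beta\frac1{x-p_\beta}\,\Res_{\xi=p_\alpha}\frac{a_\beta\,\omega(\xi)}{\xi-p_\beta}\,.
$$
The last residue is $-\partial R_\alpha/\partial p_\beta$, as one sees by differentiating the integral of $\omega$ over a small fixed circle around $p_\alpha$.
\done

\begin{lemma}\label{indep}
If $a_1+\dots+a_N\geq0$, then the differentials $dR_\alpha$ are linearly independent at every point $(p_1,\dots,p_N)$.
\end{lemma}

\pf
If $dR=0$ at a point, then $\phi/\omega$ is constant by Lemma \ref{id}. As $x\to\infty$, the function $\phi$ tends to zero and $\omega$ does not. Hence $\phi=0$, and all $c_\alpha=0$.
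\done

\subsection{Residues for generic $z$}

Now let $a\in\Z^n$ and $0\leq2b\leq l(a)$. For $t\in\mathcal C_{b,n}(z)$, we apply the above with $p=(z,t)$ and
\begin{equation}\label{om}
\omega(x)=\prod_{j=1}^n(x-z_j)^{a_j}\prod_{i=1}^b(x-t_i)^{-2}\,.
\end{equation}

\begin{lemma}\label{gen}
For generic $z$ and every $t\in\mathcal C_{b,n}(z)$, those residues $R_\alpha$ that vanish at $(z,t)$ have linearly independent differentials with respect to $t$ alone. In particular, at most $b$ poles of $\omega$ have zero residue.
\end{lemma}

\pf
There are finitely many sets of poles, so it suffices to treat one such set $I$. By Lemma \ref{indep}, the equations $R_\alpha=0$, $\alpha\in I$, define a nonsingular variety $X$ in the space of all $(z,t)$ with distinct coordinates. By Sard's theorem, for generic $z$ the tangent space to $X$ at any point $(z,t)\in X$ projects onto $\C^n$.

Suppose that $R=\sum_{\alpha\in I}c_\alpha R_\alpha$ has $\partial R/\partial t_i=0$ for all $i$ at such a point. Then $dR$ is a combination of $dz_1,\dots,dz_n$ which vanishes on this tangent space. Thus $dR=0$, and all $c_\alpha=0$ by Lemma \ref{indep}.
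\done

\section{Isolated critical points}

\subsection{Roots of Stieltjes polynomials}

Let $m\in\Z^n$.

\begin{lemma}\label{roots}
A monic polynomial $y$ is a Stieltjes polynomial if and only if
\begin{itemize}
\item[(a)] whenever $z_j$ is a root of $y$, its multiplicity is $m_j+1$;
\item[(b)] every other root of $y$ is simple, and $W/y^2$ has zero residue there.
\end{itemize}
\end{lemma}

\pf
Equation (\ref{E}) reads $-H/F=y''/y-W'y'/(Wy)$. The right side is $O(x^{-2})$ at infinity. So $y$ is a Stieltjes polynomial exactly when the right side has at most simple poles at the $z_j$ and no other poles. Only the roots of $y$ need checking.

Let $p$ be a root of multiplicity $r$, and let $\mu$ be the order of $W$ at $p$. The coefficient of $(x-p)^{-2}$ on the right is $r(r-1-\mu)$, so we need $r=\mu+1$. If $p=z_j$, this is (a). Otherwise $r=1$, and the remaining condition is $y''(p)/y'(p)=W'(p)/W(p)$. This is (b), because at a simple root $p\notin\{z_1,\dots,z_n\}$
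\begin{equation}\label{res}
\Res_{x=p}\frac W{y^2}=\frac{W(p)}{y'(p)^2}\Big(\frac{W'(p)}{W(p)}-\frac{y''(p)}{y'(p)}\Big)\,.
\end{equation}
\done

For $t\in\mathcal C_{k,n}(z)$ and $y=\prod(x-t_i)$, we have $y''(t_i)/y'(t_i)=\sum_{j\neq i}2/(t_i-t_j)$. Then (\ref{res}) becomes
\begin{equation}\label{bethe}
\Res_{x=t_i}\frac W{y^2}=-\frac{W(t_i)}{y'(t_i)^2}\,\frac{\partial\ln\Phi_{k,n}}{\partial t_i}\,.
\end{equation}
Call a Stieltjes polynomial a {\it Bethe polynomial} if none of the $z_j$ is its root. By Lemma \ref{roots} and (\ref{bethe}), the critical orbits of $\Phi_{k,n}$ are precisely the Bethe polynomials of degree $k$.

For a set $S$ of indices $j$ with $m_j\geq0$, let $m^S$ be obtained from $m$ by replacing $m_j$ with $-m_j-2$ for all $j\in S$. Put $k^S=k-\sum_{j\in S}(m_j+1)$. Then
\begin{equation}\label{deg}
l(m^S)-2k^S=l(m)-2k\,.
\end{equation}

\begin{lemma}\label{div}
Division by $\prod_{j\in S}(x-z_j)^{m_j+1}$ maps the Stieltjes polynomials for $m$ of degree $k$ that vanish at all $z_j$, $j\in S$, bijectively onto the Stieltjes polynomials for $m^S$ of degree $k^S$.
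\end{lemma}

\pf
Dividing $y$ in this way and replacing $m$ by $m^S$ does not change $W/y^2$. A Stieltjes polynomial for $m^S$ has no root $z_j$ with $j\in S$, since $m^S_j+1<0$. Now apply Lemma \ref{roots} in both directions.
\done

Let $y$ be a Stieltjes polynomial of degree $k\leq l(m)/2$, and let $S=\{j\mid y(z_j)=0\}$. By Lemma \ref{roots} and (\ref{deg}), the function $\omega=W/y^2$ has the form (\ref{om}) with $(a,b)=(m^S,k^S)$, and every root of $y$ is a pole of $\omega$. For fixed $m$, only finitely many pairs $(a,b)$ arise. Hence {\it for generic $z$, Lemma \ref{gen} applies to $W/y^2$ for all such $y$ at once.}

Finally, if $y$ solves (\ref{E}) and $\omega=W/y^2$, then for any function $v$ the product rule gives
\begin{equation}\label{sub}
F\,(vy)''+G\,(vy)'+H\,vy=Fy\,\Big(v''-\frac{\omega'}{\omega}\,v'\Big)=Fy\,\omega\,\Big(\frac{v'}{\omega}\Big)'\,.
\end{equation}

\subsection{Proof of Theorem \ref{heine}}\label{Pheine}

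Let $y$ be monic of degree $d$, and let $h$ be the coefficient of $x^{n-2}$ in $H$. The coefficient of $x^{d+n-2}$ in $Fy''+Gy'+Hy$ is
\begin{equation}\label{top}
h-d\,(l(m)+1-d)\,.
\end{equation}
Since $2k\leq l(m)$, the numbers $d\,(l(m)+1-d)$ for $d=0,\dots,k$ are distinct. If $n=1$, then $H=0$, so the only Stieltjes polynomial of degree at most $k$ is $y=1$, as claimed. Let $n\geq2$.

\medskip\noindent{\it The bilinear system.}
Put $h=k\,(l(m)+1-k)$ and consider the equation
\begin{equation}\label{bil}
s\,(Fy''+Gy'+hx^{n-2}y)+Ky=0\,.
\end{equation}
The unknowns are a nonzero polynomial $y$ of degree at most $k$ and a nonzero pair $(s,K)$, where $s\in\C$ and $K$ is a polynomial of degree less than $n-2$. Both are taken up to a factor. By (\ref{top}), the left side has degree less than $k+n-2$. Thus (\ref{bil}) is a system of $k+n-2$ bilinear equations on $\PP^k\times\PP^{n-2}$.

A solution cannot have $s=0$, for then $Ky=0$. It cannot have $\deg y<k$, by (\ref{top}). So all solutions lie in the chart where $s=1$ and $y$ is monic of degree $k$. They are exactly the Stieltjes polynomials of degree $k$, with $H=hx^{n-2}+K$. By B\'ezout's theorem, it remains to show that for generic $z$ the Jacobian matrix has zero kernel at every solution.

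\medskip\noindent{\it The kernel of the Jacobian matrix.}
A vector of the kernel is a pair of polynomials $\dot y,\dot K$ with $\deg\dot y<k$ and
$$
F\dot y''+G\dot y'+H\dot y+\dot Ky=0\,.
$$
Put $\omega=W/y^2$ and $\phi=(\dot y/y)'$. By (\ref{sub}),
\begin{equation}\label{lin}
\phi'-\frac{\omega'}{\omega}\,\phi=\omega\,\Big(\frac\phi\omega\Big)'=-\frac{\dot K}F\,.
\end{equation}
Let $p_\alpha$ be a pole of $\omega$ of order $r$. Since $F$ has simple roots, (\ref{lin}) gives $(\phi/\omega)'=O((x-p_\alpha)^{r-1})$. Therefore $\phi/\omega=c_\alpha+O((x-p_\alpha)^r)$ for some constant $c_\alpha$, so $\phi-c_\alpha\omega$ is regular at $p_\alpha$. The function $\phi$ vanishes at infinity. Its poles are among the roots of $y$, and hence among the poles of $\omega$. Thus
$$
\phi=\sum_\alpha c_\alpha\omega_\alpha\,.
$$

Being a derivative, $\phi$ has no residues, so $c_\alpha R_\alpha=0$ for each $\alpha$. In other words, $R=\sum c_\alpha R_\alpha$ involves only residues that vanish at our point. The right side of (\ref{lin}) is regular at the roots $t_i$ of $y$ other than the $z_j$. By Lemma \ref{id}, this means that $\partial R/\partial t_i=0$ for all $i$. Lemma \ref{gen} now gives $c_\alpha=0$ for all $\alpha$.

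Hence $\dot y/y$ is constant. Since $\deg\dot y<k$, we get $\dot y=0$, and then $\dot K=0$.
\done

\subsection{Proof of part (i) of Theorem \ref{main}}\label{Pi}

Let $m\in\Z^n_{\geq0}$ and $0\leq2k\leq l(m)$, and let $z$ be generic. By Lemma \ref{div}, formula (\ref{deg}), and Theorem \ref{heine}, the number of Stieltjes polynomials of degree $k$ that vanish at all $z_j$, $j\in S$, is $[q^{k^S}]\,(1-q)^{1-n}$. This also holds if $k^S<0$, when both numbers are zero. By inclusion--exclusion and (\ref{w}), the number of Bethe polynomials of degree $k$ is
$$
\sum_{S\subset\{1,\dots,n\}}(-1)^{|S|}\,[q^{k^S}]\,(1-q)^{1-n}
=[q^k]\,(1-q)^{1-n}\prod_{j=1}^n(1-q^{m_j+1})=w(m,k)\,.
$$
The case $k=0$ is included in this count.

At a critical point, the residues (\ref{bethe}) vanish. By Lemma \ref{gen}, their Jacobian matrix with respect to $t$ is invertible. By (\ref{bethe}), this matrix is the Hessian matrix of $\ln\Phi_{k,n}$ with its rows multiplied by nonzero numbers. So the critical point is nondegenerate.
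\done

\section{Critical lines and Fuchsian equations}

\subsection{The second solution}

From now on all $m_j\geq0$.

\begin{lemma}\label{second}
If a Bethe polynomial $y$ satisfies (\ref{E}), then every solution of (\ref{E}) is a polynomial.
\end{lemma}

\pf
The only poles of $W/y^2$ are double poles with zero residue at the roots of $y$. Hence it has a rational primitive $v$ whose only poles are simple poles at these roots. Then $vy$ is a polynomial not proportional to $y$, and it solves (\ref{E}) by (\ref{sub}).
\done

\begin{lemma}\label{pencil}
Suppose that the solutions of (\ref{E}) are spanned by monic polynomials $u,y$ with $\deg u<\deg y$. Then $\deg u+\deg y=l(m)+1$, and $y+cu$ is a Bethe polynomial for all $c\in\C$ with at most $n$ exceptions. If $z$ is generic, then $u$ is a Bethe polynomial too.
\end{lemma}

\pf
Formula (\ref{sub}), applied to the solution $u$, shows that $(y/u)'$ is a nonzero multiple of $W/u^2$. Comparing the growth at infinity gives $\deg y-\deg u-1=l(m)-2\deg u$, which is the first assertion.

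A two-dimensional space of polynomials contains elements of two different orders at $z_j$. By Lemma \ref{roots}(a), these orders are $0$ and $m_j+1$. So $u$ and $y$ do not both vanish at $z_j$, and $y+cu$ vanishes there for at most one $c$.

Finally, $\deg u\leq l(m)/2$, so for generic $z$ Lemma \ref{gen} applies to $W/u^2$. This function is a derivative, so all its residues are zero. By Lemma \ref{gen}, it has no poles besides the $b$ points $t_i$ in (\ref{om}). Every root of $u$ is a pole of $W/u^2$, so none of the $z_j$ is a root of $u$.
\done

\subsection{Proof of Theorem \ref{fuchs} and of parts (ii)--(iv) of Theorem \ref{main}}

Suppose that all solutions of (\ref{E}) are polynomials and one of them has degree $k$. By Lemma \ref{pencil}, the nonzero solutions have exactly two degrees, $k$ and $k^*$. In particular, $k^*\geq0$ and $k^*\neq k$. This proves the last assertion of Theorem \ref{fuchs}. Together with Lemma \ref{second}, it also proves (ii) and (iv).

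Let $0\leq k^*<k$, and let $\mathcal E$ be the set of equations counted in Theorem \ref{fuchs}. Each of them has a unique monic solution $u$ of degree $k^*$, and $u$ determines the equation. For generic $z$, Lemmas \ref{second} and \ref{pencil} show that this is a bijection from $\mathcal E$ onto the set of Bethe polynomials of degree $k^*$. Since $2k^*\leq l(m)$, Sec.~\ref{Pi} gives $|\mathcal E|=w(m,k^*)$. This proves Theorem \ref{fuchs}.

For any $z$, the monic solutions of degree $k$ of an equation in $\mathcal E$ form a straight line $\{y+cu\}$ in $\C^k_\lambda$. Different equations give disjoint lines, because a nonzero solution determines $H$. By Lemma \ref{second}, every Bethe polynomial of degree $k$ lies on one of these lines. By Lemma \ref{pencil}, each line consists of Bethe polynomials, apart from at most $n$ polynomials that vanish at some $z_j$. So no critical point is isolated, and for generic $z$ the critical orbits fill $w(m,k^*)$ lines. This proves (iii).
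\done

\subsection{Proof of Corollary \ref{cor}}

Dividing the unknown function by $\prod_j(x-z_j)^{\rho_{1,j}}$, we may assume that $\rho_{1,j}=0$ for $j=1,\dots,n$. The equation then has the form (\ref{E}). Put $k=-\rho_{1,\infty}$. The condition on the sum of the exponents gives $k^*=-\rho_{2,\infty}$, so $k^*<k$ and $m_\infty=l(m)-2k^*$.

A univalued solution is entire and has polynomial growth, so it is a polynomial. If all solutions are polynomials, their degrees are the negatives of the exponents at infinity. Thus the equations to be counted are those of Theorem \ref{fuchs}. Their number is $w(m,k^*)$ if $k^*\geq0$. If $k^*<0$, there are no such equations, and the multiplicity is zero as well because $m_\infty>l(m)$.
\done

\end{document}
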